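\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\In}{In}

\begin{document}

\title[Orders on right-angled Artin groups]{Explicit left orders on right-angled Artin groups extending lexicographic orders on trace monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every finitely generated right-angled Artin group has an explicit left order for which the geodesics representing positive elements form a deterministic context-free language. The order extends a lexicographic order on the monoid of positive words, positivity can be tested in linear time, and reversing a word preserves its sign. For free groups we recover an order of \v{S}uni\'c. It follows that compact special groups have context-free positive cones, and that having such a cone is preserved by graph products. In contrast to the free case, one counter does not suffice: no positive cone of $(F_2\times F_2)*\ZZ$ is represented by a one-counter language of geodesics.
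\end{abstract}

\maketitle

A left order on a group $G$ is a linear order preserved by all left translations. It is determined by its positive cone $P=\{g\in G\mid g>1\}$, and a language over a finite generating set represents $P$ if its image in $G$ is $P$. In 2013 \v{S}uni\'c~\cite{sunic:lex} found a left order on the free group $F_k$ that is lexicographic on positive words and in which the sign of a reduced word is obtained by counting subwords of length 2 (see also~\cite{sunic:oriented}). Its positive cone is decidable in linear time, closed under reversal, and context-free; in fact, it is a one-counter language. Hermiller and \v{S}uni\'c~\cite{hs:regular} showed that no positive cone of a nontrivial free product is represented by a regular language. They also showed that, in a graph product over a graph of diameter at least 3, the geodesics representing positive elements never form a regular language. Su~\cite{su:convexity}, extending an argument of Calegari, ruled out regular quasi-geodesic languages for all acylindrically hyperbolic groups.

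The closest earlier constructions come from actions on trees. Dicks and \v{S}uni\'c~\cite{ds:trees} recognized the order on $F_k$ as a case of an order on the vertices of a tree and extended it to free products. Antol\'in, Dicks and \v{S}uni\'c~\cite{ads:convex} treated graphs of groups with relatively convex edge groups. Antol\'in, Rivas and Su~\cite{ars:regular} obtained one-counter cones when the count along the tree can be carried out by a finite transducer, for instance in free products of groups with regular cones. Among right-angled Artin groups, their applications concern those defined by trees and by connected graphs with no induced cycle or path on four vertices (see also~\cite{su:thesis}). All right-angled Artin groups can be ordered by power series~\cite{dt:orderings}, and graph products preserve left orderability~\cite{chiswell}, but to our knowledge context-free positive cones were not known in this generality.

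We extend the theorem of~\cite{sunic:lex} to every right-angled Artin group, keeping the explicit formula, the lexicographic property, linear time, context-freeness and closure under reversal (Theorem~\ref{t:main}). The tool is the tree order of Dicks and \v{S}uni\'c, applied recursively, and the passage from edge groups to the whole group is in the spirit of~\cite{ads:convex}. The new point is that the orders on the cosets of all standard subgroups can be chosen together, so that the resulting nested counts can be read from an arbitrary geodesic, in one pass and with one stack. Because arbitrary geodesics are allowed, the result passes to compact special groups (Corollary~\ref{c:special}), and thus to a finite index subgroup of every closed hyperbolic 3-manifold group. It also passes to graph products (Corollary~\ref{c:product}). Finally, we prove that for a large class of graphs no choice of order or of geodesic representatives allows the stack to be replaced by a counter (Theorem~\ref{t:counter}).

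\subsection*{A weight on words and an order on trees}

Let $\Gamma$ be a finite simple graph with vertex set $V$. The right-angled Artin group $A=A_\Gamma$ is generated by $V$, subject to the relations $st=ts$ for adjacent $s$ and $t$. For $X\subseteq V$ put $X^\pm=X\cup X^{-1}$ and $A_X=\langle X\rangle$. The set of neighbors of $s$ is denoted by $\lk(s)$, and $\lk(s^{-1})=\lk(s)$. We set $\eps(s)=1$ and $\eps(s^{-1})=-1$. A \emph{shuffle} of a word is obtained by repeatedly swapping consecutive letters whose vertices are adjacent.

We use the normal form theorem~\cite{green,hm:graph-products}. A word is geodesic if and only if it has no subword $yvy^{-1}$, where $y$ is a letter and $v$ is a possibly empty word over $\lk(y)^\pm$. Two geodesics represent the same element if and only if they are shuffles of each other. Consequently, the geodesics form a regular language, a geodesic represents an element of $A_X$ only if it is a word over $X^\pm$, the group $A_X$ is the right-angled Artin group of the subgraph induced on $X$, and $A_X\cap A_Y=A_{X\cap Y}$.

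Fix a partition $V=V_1\sqcup\dots\sqcup V_r$ in which no class contains two adjacent vertices, and fix a linear order on each class. The letters in $V_k^\pm$ are said to have \emph{color} $k$. (Colorings are used in a similar way in~\cite{hs:polyfree} to build poly-free series.)

For $X\subseteq V$ and a word $u$ over $V^\pm$, we define the \emph{weight} $w_X(u)$ by induction on the length of $u$. If $u$ is a word over $X^\pm$, then $w_X(u)=0$. Otherwise, among the letters of $u$ that are not in $X^\pm$, mark all those of the highest color, and write
\begin{equation}\label{e:split}
 u=u_0\,y_1\,u_1\,y_2\cdots u_{m-1}\,y_m\,u_m,
\end{equation}
where $y_1,\dots,y_m$ are the marked letters. Set
\begin{equation}\label{e:weight}
 w_X(u)=\sum_{i=1}^{m-1}\delta(y_i,u_i,y_{i+1})+\frac{\eps(y_m)}{2},
\end{equation}
where, for vertices $s$ and $t$ of the same color,
\begin{alignat*}{2}
 \delta(s,v,t^{-1})&=1  &\qquad&\text{if } s>t, \text{ or if } s=t \text{ and } w_{\lk(s)}(v)>0,\\
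 \delta(s^{-1},v,t)&=-1 &&\text{if } s>t, \text{ or if } s=t \text{ and } w_{\lk(s)}(v)<0,
\end{alignat*}
and $\delta=0$ in all other cases. The number~\eqref{e:weight} is not an integer, so it is never 0. We abbreviate $w_\emptyset$ to $w$.

For example, let $\Gamma$ be the path with consecutive vertices $a,b,c,d$, and let $V_1=\{a,c\}$ and $V_2=\{b,d\}$. Then $w_{\{b\}}(c)=1/2$, hence $w_{\{c\}}(aca^{-1})=1-1/2$, and hence $w(daca^{-1}d^{-1})=1-1/2$.

Now consider any tree with oriented edges, in which the neighbors of each vertex are linearly ordered. For a path $v_0,\dots,v_m$ without backtracking, the \emph{rise index} is
\[
 \operatorname{r}(v_0,v_m)=\sum_{i=1}^m\eps_i+\sum_{i=1}^{m-1}\rho_i.
\]
Here $\eps_i=1$ if the $i$th edge points from $v_{i-1}$ to $v_i$, and $\rho_i=1$ if $v_{i-1}$ precedes $v_{i+1}$ among the neighbors of $v_i$. In the opposite cases these numbers are $-1$. Dicks and \v{S}uni\'c~\cite[Section~2]{ds:trees} proved that
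\[
 v<v' \iff \operatorname{r}(v,v')>0
\]
defines a linear order on the vertices. (The index is antisymmetric, it is odd on pairs of distinct vertices, and its sum around any three distinct vertices is $\pm1$.)

\subsection*{A left order on $A_\Gamma$}

We first order the cosets of all the subgroups $A_X$.

\begin{proposition}\label{p:order}
Let $X\subseteq V$. All geodesics representing an element $g$ have the same weight, denoted $w_X(g)$, and $w_X(g^{-1})=-w_X(g)$. The relation
\[
 g<_Xh \iff w_X(g^{-1}h)>0
\]
induces an $A$-invariant linear order on the left cosets of $A_X$.
\end{proposition}

\begin{proof}
Invariance is clear. We prove the other claims for the elements of $A_Y$ and the cosets of $A_{X\cap Y}$ in $A_Y$, for all $X$ at once, by induction on the size of $Y\subseteq V$. If $Y\subseteq X$, all weights are 0 and there is only one coset. Otherwise, let $T$ be the set of vertices of the highest color in $Y\setminus X$, and let $Z=Y\setminus T$. Note that $X\cap Y=X\cap Z$.

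No two vertices in $T$ are adjacent. Hence $A_Y$ is a multiple HNN extension of $A_Z$, in which the stable letter $s\in T$ centralizes $A_{Z\cap\lk(s)}$. The vertices of its Bass--Serre tree are the cosets $gA_Z$. The neighbors of $gA_Z$ are the cosets $ghyA_Z$, with $h\in A_Z$ and $y\in T^\pm$, and the pairs $(h,y)$ and $(h',y')$ give the same neighbor exactly when $y=y'$ and $h^{-1}h'\in A_{\lk(y)}$. Orient the edge toward $ghyA_Z$ when $y\in T$.

If $T$ consists of $s_1<\dots<s_k$, arrange $T^\pm$ in the list
\[
 s_1,\dots,s_k,\ s_k^{-1},\dots,s_1^{-1}.
\]
Let $(h,y)$ precede $(h',y')$ if $y$ comes before $y'$ in this list, or if $y=y'$ and $h<_{\lk(y)}h'$. By the inductive hypothesis for $Z$, this is a linear order on the neighbors of $gA_Z$. It does not depend on the representative $g$, since a change of representative multiplies $h$ and $h'$ on the left by the same element of $A_Z$. Thus $A_Y$ preserves the orientation, the local orders, and the rise index.

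Call an expression $g=h_0y_1h_1\cdots y_mh_m$, with $m\geq1$, $h_i\in A_Z$ and $y_i\in T^\pm$, \emph{$T$-reduced} if $h_i\notin A_{\lk(y_i)}$ whenever $y_{i+1}=y_i^{-1}$. In this case the vertices $v_0=A_Z$ and $v_i=h_0y_1\cdots h_{i-1}y_iA_Z$ form a path without backtracking that ends at $gA_Z$, and $\eps_i=\eps(y_i)$. Seen from $v_i$, the neighbors $v_{i-1}$ and $v_{i+1}$ are given by the pairs $(1,y_i^{-1})$ and $(h_i,y_{i+1})$. There are three cases, in which $s,t\in T$.
\begin{itemize}
\item If $y_i$ and $y_{i+1}$ have the same sign, then $\rho_i=-\eps_i$, because positive letters come first in the list.
\item If $y_i=s$ and $y_{i+1}=t^{-1}$, then $\rho_i=1$ exactly when $s>t$, or $s=t$ and $w_{\lk(s)}(h_i)>0$.
\item If $y_i=s^{-1}$ and $y_{i+1}=t$, then $\rho_i=-1$ exactly when $s>t$, or $s=t$ and $w_{\lk(s)}(h_i)<0$.
\end{itemize}
In each case $\eps_i+\rho_i=2\delta(y_i,h_i,y_{i+1})$, and therefore
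\begin{equation}\label{e:rise}
 \frac12\operatorname{r}(A_Z,gA_Z)=\sum_{i=1}^{m-1}\delta(y_i,h_i,y_{i+1})+\frac{\eps(y_m)}2 .
\end{equation}

Let $u$ be a geodesic representing $g\in A_Y\setminus A_Z$. Its marked letters are exactly its letters from $T^\pm$, and the expression~\eqref{e:split} is $T$-reduced by the normal form theorem. By~\eqref{e:rise}, $w_X(u)=\frac12\operatorname{r}(A_Z,gA_Z)$. This number depends only on $g$ and changes sign when $g$ is inverted. For $g\in A_Z$ the same two claims hold by induction.

Finally, if $gA_Z\neq hA_Z$, then $g<_Xh$ means that $gA_Z<hA_Z$ in the tree. Within a single coset of $A_Z$, the relation $<_X$ linearly orders the cosets of $A_{X\cap Z}$, by induction and invariance. Hence it linearly orders all cosets of $A_{X\cap Y}$ in $A_Y$.
\end{proof}

The positive words, taken up to shuffles, form the \emph{trace monoid} $M\subseteq A$. Comparing their alphabetically least representatives does not give a left invariant order: if $a$ and $b$ are adjacent and $a$ precedes $b$, then $1$ precedes $a$, while $ba=ab$ precedes $b$. Instead, we compare them block by block, using the Lazard factorization of Duchamp and Krob~\cite{dk:lazard}.

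Let $u,v\in M$ and $X\subseteq V$. If $u$ and $v$ are both words over $X$, neither is smaller than the other under $<_X$. Otherwise, let $Y$ be the set of letters that occur in $u$ or $v$, and let $T$ be as in the proof above. Working from left to right and moving letters across the letters of $T$ for as long as possible, write
\[
 u=(p_1s_1)\cdots(p_ms_m)\,u',\qquad v=(q_1t_1)\cdots(q_nt_n)\,v' \qquad (m,n\geq0).
\]
Here the $s_i$ and $t_j$ are all the occurrences of letters from $T$, and in each \emph{block} $ps$ no shuffle of $p$ ends in a letter from $\lk(s)$. Let the block $ps$ precede the block $qt$ if $s<t$, or if $s=t$ and $p<_{\lk(s)}q$.

\begin{proposition}\label{p:lex}
We have $u<_Xv$ if and only if the sequence of blocks of $u$ lexicographically precedes that of $v$ (a proper prefix being smaller), or the two sequences are equal and $u'<_Xv'$.
\end{proposition}

\begin{proof}
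Distinct blocks are comparable. Otherwise there would be blocks $ps$ and $qs$ with $q=pz$ in $A$, for a nonempty geodesic $z$ over $\lk(s)^\pm$. The condition on $p$ makes the word $pz$ geodesic. It is then a shuffle of $q$, contrary to the condition on $q$.

By invariance we may cancel the common initial blocks of $u$ and $v$. If no blocks remain, the claim is clear. By symmetry, it remains to show that $u<_Xv$ when $m=0<n$, and when $p_1s_1$ precedes $q_1t_1$. In the first case, all letters from $T^\pm$ in $u^{-1}v$ are positive. In the second, their only change of sign is at $s_1^{-1}(p_1^{-1}q_1)t_1$, where $\delta=0$. In both cases the expression for $u^{-1}v$ is $T$-reduced, and~\eqref{e:rise} gives $w_X(u^{-1}v)=1/2$.
\end{proof}

Proposition~\ref{p:lex} is a recursion that determines $<_\emptyset$ on $M$ without any reference to inverses or weights. We call the resulting order the \emph{lexicographic order} on $M$. On words of a single color every block is a letter, and this is the usual lexicographic order.

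\begin{theorem}\label{t:main}
Let $\Gamma$ be any finite simple graph. The set
\[
 P=\{g\in A_\Gamma\mid w(g)>0\}
\]
is the positive cone of a left order on $A_\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] The order extends the lexicographic order on the trace monoid $M$. On the free group generated by each color class it is the order of~\cite{sunic:lex}.
\item[(b)] The language $L$ of all geodesics that represent elements of $P$ is deterministic context-free.
\item[(c)] Whether an arbitrary word represents an element of $P$ is decidable in linear time.
\item[(d)] The language $L$ is closed under reversal.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{sunic:lex} is the case of a graph with no edges and a single color.

\begin{proof}
Propositions~\ref{p:order} and~\ref{p:lex}, with $X=\emptyset$, give the order and the first part of (a). In a reduced word of a single color all letters are marked and all $u_i$ are empty. So~\eqref{e:weight} counts the subwords $st^{-1}$ with $s>t$, subtracts the number of subwords $s^{-1}t$ with $s>t$, and adds $\pm1/2$ for the last letter. This is the weight used in~\cite{sunic:lex}.

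(b) Define the \emph{record} $R_X(u)$ of a word $u$ recursively. It is the empty list if $u$ is a word over $X^\pm$. Otherwise, in the notation of~\eqref{e:split}, it is the pair $(y_m,n)$, where $n$ is the sum of the terms $\delta$ in~\eqref{e:weight}, followed by the list $R_{\lk(y_m)}(u_m)$. Write
\[
 R_\emptyset(u)=(x_1,n_1),\dots,(x_d,n_d),\qquad X_1=\emptyset,\qquad X_{j+1}=\lk(x_j).
\]
Since $u_m$ contains neither $y_m$ nor $y_m^{-1}$, the letters $x_j$ belong to distinct vertices, and $d\leq|V|$. If $u$ is nonempty, then $w(u)=n_1+\eps(x_1)/2$.

Append a letter $y$ to $u$, and follow it down the levels $j=1,\dots,d$ of the recursion. If $y\in X_j^\pm$, or if $y$ has lower color than $x_j$, then $y$ is not marked at level $j$. It leaves the $j$th pair unchanged and is passed on to the next level. Accordingly, let $j\leq d+1$ be the least index such that $y\notin X_j^\pm$ and either $j=d+1$ or the color of $y$ is at least that of $x_j$. The record changes as follows.
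\begin{itemize}
\item If there is no such $j$, it stays the same.
\item If $j=d+1$, the pair $(y,0)$ is appended.
\item If $j\leq d$ and $y$ has higher color than $x_j$, then $y$ becomes the only marked letter at level $j$. The pairs from the $j$th on are replaced by the single pair $(y,0)$.
\item If $j\leq d$ and $y$ has the same color as $x_j$, the pairs from the $j$th on are replaced by the single pair $(y,\,n_j+\delta(x_j,v,y))$, where $v$ is the part of $u$ after the last occurrence of $x_j$.
\end{itemize}
In the last case, $w_{\lk(x_j)}(v)$ equals $n_{j+1}+\eps(x_{j+1})/2$ if $j<d$, and 0 if $j=d$. Thus the index $j$, the case, and the value of $\delta$ are determined by $y$, the letters $x_1,\dots,x_d$, and the signs ($+$, $-$ or $0$) of $n_1,\dots,n_d$.

A deterministic pushdown automaton keeps these letters and signs in its finite control, and keeps the word
\[
 \#\,1^{|n_1|}\,\#\,1^{|n_2|}\cdots\#\,1^{|n_d|}
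\]
on its stack, with the top on the right. An update changes $n_j$ only after all later pairs have been discarded, so $n_j$ is then on top of the stack. The automaton sees whether $n_j$ has become 0 by inspecting the top symbol. In parallel it runs a finite automaton for the geodesics. On completing an update, it enters an accepting state if the word read so far is geodesic and $n_1+\eps(x_1)/2>0$.

(c) A word can be converted to a geodesic in linear time~\cite{wrathall,cgw}. The automaton above pushes at most two symbols for each input letter, so its total number of pops, and hence of moves, is linear.

(d) Let $\bar u$ be obtained from $u$ by inverting each letter in place. This operation keeps the same positions marked and, by induction on length, interchanges the two lines in the definition of $\delta$. Hence $w_X(\bar u)=-w_X(u)$ for all $X$. We conclude as in~\cite{sunic:lex}: the reversal of a geodesic $u$ is the geodesic $\bar u^{-1}$, which has weight $w(u)$ by Proposition~\ref{p:order}.
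\end{proof}

\subsection*{Left orders on special groups and graph products}

By a compact special cube complex we mean a finite connected cube complex that admits a combinatorial local isometry to the Salvetti complex of some $A_\Gamma$; see Haglund and Wise~\cite{hw:special}. For the closure properties of languages used below, see~\cite{hu}.

\begin{corollary}\label{c:special}
Let $C$ be a compact special cube complex with base vertex $o$. There is a left order on $\pi_1(C,o)$ such that the edge loops at $o$ that are shortest in their based homotopy class and represent positive elements form a deterministic context-free language.
\end{corollary}

\begin{proof}
The local isometry labels the oriented edges of $C$ by letters in $V^\pm$. It embeds the universal cover of $C$ as a convex subcomplex of the universal cover of the Salvetti complex~\cite{hw:special}. Hence $\pi_1(C,o)$ embeds in $A_\Gamma$, and a loop is shortest in its class exactly when its label is geodesic. For the order inherited from Theorem~\ref{t:main}, the language in question consists of the loops at $o$ with label in $L$. Deterministic context-free languages are closed under inverse homomorphisms and under intersections with regular languages.
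\end{proof}

By Agol's theorem~\cite{agol}, Corollary~\ref{c:special} applies to a finite index subgroup of every hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex, and in particular of every closed hyperbolic 3-manifold group. For non-elementary hyperbolic groups, such a language cannot be regular~\cite{su:convexity}.

The graph product $G$ of groups $G_s$, $s\in V$, is the quotient of their free product in which $G_s$ and $G_t$ commute for adjacent $s$ and $t$. A product $g_1\cdots g_n$ of \emph{syllables} $g_i\in G_{s_i}\setminus\{1\}$ is \emph{reduced} if no shuffle brings together two syllables from the same group. Every element has a reduced expression, which is unique up to shuffles~\cite{green}. If the groups $G_s$ are left ordered and $g=g_1\cdots g_n$ is reduced, put
\[
 \theta(g)=s_1^{e_1}\cdots s_n^{e_n}\in A_\Gamma,
\]
where $e_i=\pm1$ is the sign of $g_i$.

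\begin{corollary}\label{c:product}
The set $\theta^{-1}(P)$ is the positive cone of a left order on $G$ that extends the orders on the groups $G_s$. Suppose that each $G_s$ is given a finite symmetric generating set, and $G$ their union.
\begin{enumerate}
\item[(a)] If the positive cone of each $G_s$ is represented by a context-free language, so is that of $G$.
\item[(b)] If, in each $G_s$, the geodesics representing positive elements form a regular language, then in $G$ they form a context-free language.
\end{enumerate}
\end{corollary}

\begin{proof}
By induction on length, replacing an occurrence of a letter $y$ by $yy$ changes none of the weights $w_X$. Indeed, if $y$ is marked the new term $\delta$ is 0, and otherwise the change takes place inside some $u_i$. So the sign of a reduced product $s_1^{k_1}\cdots s_n^{k_n}$ in $A_\Gamma$ depends only on the vertices $s_i$ and the signs of the exponents.

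Clearly $\theta(g^{-1})=\theta(g)^{-1}$, and $\theta(g)=1$ only for $g=1$. Let $g,h\in\theta^{-1}(P)$. Choose reduced expressions $g=g'c$ and $h=c^{-1}h'$ in which $c$ has as many syllables as possible. Let $t_1,\dots,t_l$ be the vertices $t$ such that some shuffle of $g'$ ends, and some shuffle of $h'$ begins, with a syllable from $G_t$. These vertices are pairwise adjacent, so we have reduced expressions
\[
 g=p\,a_1\cdots a_l\,c,\qquad h=c^{-1}\,b_1\cdots b_l\,q,\qquad a_i,b_i\in G_{t_i},
\]
and $a_ib_i\neq1$ by the choice of $c$. The expression $gh=p\,(a_1b_1)\cdots(a_lb_l)\,q$ is also reduced. Indeed, two syllables from the same group that could be brought together would have to lie one in $p$ and one in $q$, and their vertex would be a further member of the list $t_1,\dots,t_l$.

Replace each syllable of $p$, $c$ and $q$ by its image under $\theta$. Replace $a_i$ and $b_i$ by $t_i^{j_i}$ and $t_i^{k_i}$, where the integers $j_i$, $k_i$ and $j_i+k_i$ have the signs of $a_i$, $b_i$ and $a_ib_i$, respectively. Such integers exist because $G_{t_i}$ is left ordered. We obtain two elements of $A_\Gamma$ with the signs of $\theta(g)$ and $\theta(h)$, whose product has the sign of $\theta(gh)$. Hence $\theta(gh)\in P$, and $\theta^{-1}(P)$ is a positive cone. It contains the cones of the groups $G_s$, since $V\subseteq P$.

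(a) Intersect $L$ with the regular language of words that are reduced when each letter is regarded as a syllable. Then substitute for $s$ a context-free language representing the positive cone of $G_s$, and for $s^{-1}$ the language of its formal inverses. The result is context-free and represents $\theta^{-1}(P)$.

(b) In a word over the generators of $G$, put two letters from $G_s$ in the same \emph{run} if all letters between them come from $G_s$ or from the groups at neighbors of $s$. A word is geodesic if and only if each run is geodesic in its vertex group~\cite[Proposition~3.3]{ch:conjugacy}, and the runs are then the syllables of a reduced expression. At any moment at most one run per vertex is unfinished. So a finite transducer can guess the sign of each run at its first letter, verify that the run is a geodesic of that sign, and output $s$ or $s^{-1}$, accordingly, for each of its letters. By the first paragraph, the required language is the preimage of $L$ under this transducer, and is therefore context-free.
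\end{proof}

By~\cite{hs:regular}, the language in (b) is not regular when the groups $G_s$ are nontrivial and $\Gamma$ has diameter at least 3.

\subsection*{A lower bound for all left orders}

The automaton in Theorem~\ref{t:main} keeps several counters on its stack, whereas one is enough for free groups. This is not caused by our choice of order. Recall that a graph is a join if its complement is disconnected.

\begin{theorem}\label{t:counter}
Suppose that $\Gamma$ has an induced subgraph that is not a join and contains an induced 4-cycle. Then no left order on $A_\Gamma$ has a positive cone represented by a one-counter language of geodesics over $V^\pm$. In particular, this holds for $(F_2\times F_2)*\ZZ$.
\end{theorem}

The automaton may be nondeterministic, and it need not accept all geodesics of a positive element. Its configurations are pairs $\kappa=(q,n)$, where $q$ is one of finitely many states and $n\geq0$ is the counter. A move reads at most one letter, may depend on whether $n=0$, and changes $n$ by at most 1. We may assume that acceptance is by final state with $n=0$.

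\begin{lemma}\label{l:cuts}
Let a one-counter automaton read words over the generators of a left-ordered group $G$. For a configuration $\kappa$, let $K(\kappa)$ be the set of all $g\in G$ such that $g\geq v$ for some word $v$ leading from $\kappa$ to acceptance. Then there is $z\in G$ such that, for every $z'\in G$, only finitely many configurations satisfy $z\notin K(\kappa)$ and $z'\in K(\kappa)$.
\end{lemma}

\begin{proof}
Let $D_{qq'}\subseteq G$ be represented by the words that lead from $(q,n)$ to $(q',n-1)$, with the counter at least $n$ until the last move. This set does not depend on $n\geq1$. Splitting a computation at the first time the counter drops below $n$, and using left invariance, we get
\[
 K(q,n)=\bigcup_{q'}D_{qq'}K(q',n-1).
\]
In particular, every sequence of states $q_0,\dots,q_n=q$ satisfies
\begin{equation}\label{e:path}
 D_{q_nq_{n-1}}\cdots D_{q_1q_0}K(q_0,0)\subseteq K(q,n).
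\end{equation}
The sets in the union are upward closed, so they are linearly ordered by inclusion and the union equals one of them. Given $(q,n)$, we may therefore choose the sequence so that the sets $K_i=K(q_i,i)$ satisfy $K_i=D_{q_iq_{i-1}}K_{i-1}$ for $i=1,\dots,n$. Then equality holds in~\eqref{e:path}.

Let $N$ be the number of states, let $p=N!$, and assume that $n\geq N^2p$. A \emph{loop} is a segment $q_i,\dots,q_j$ with $q_i=q_j$ and length $j-i$ between 1 and $N$. Suppose that $K_j\supseteq K_i$ for some loop. Since multiplication by a set preserves inclusions, repeating this loop can only enlarge the left side of~\eqref{e:path}. Hence
\begin{equation}\label{e:up}
 K(q,n)\subseteq K(q,n+kp)\quad\text{for all } k\geq0.
\end{equation}
Otherwise $K_j\subseteq K_i$ for every loop, and deleting non-overlapping loops can only enlarge the left side of~\eqref{e:path}. Each of the $Np$ segments $q_{lN},\dots,q_{(l+1)N}$, for $0\leq l<Np$, contains a loop. At least $p$ of these loops have the same length $d$. Deleting $p/d$ of them gives
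\begin{equation}\label{e:down}
 K(q,n)\subseteq K(q,n-p).
\end{equation}

Thus every large $n$ satisfies~\eqref{e:up} or~\eqref{e:down}. If such an $n$ satisfies~\eqref{e:up}, then so does $n+p$, because~\eqref{e:down} for $n+p$ would give $K(q,n+p)=K(q,n)$. Therefore, for each state $q$ and each residue class of $n$ modulo $p$, the sequence of sets $K(q,n)$ is eventually monotone.

For each of these finitely many sequences, either some element of $G$ lies in all but finitely many terms, or every element lies in only finitely many terms. Choose one such element for each sequence of the first kind, and let $z$ be an upper bound for the chosen elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Suppose that a one-counter automaton accepts a language of geodesics representing the positive cone of some left order on $A$. Restricting the alphabet, we may assume that $\Gamma$ itself is not a join. Let $a,b,a',b'$ be the consecutive vertices of an induced 4-cycle, so that $F_a=\langle a,a'\rangle$ and $F_b=\langle b,b'\rangle$ are commuting free groups of rank 2. Let $z$ be given by Lemma~\ref{l:cuts}.

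We use two classical facts~\cite{dnr}. First, the order has a dynamical realization. This is an action of $A$ on $\RR$ by increasing homeomorphisms in which the orbit of 0 is unbounded above, and $g<h$ if and only if $g(0)<h(0)$. Second, by H\"older's theorem, a group acting freely on an open interval by increasing homeomorphisms is abelian.

For $g\in A$, let $\In(g)$ be the set of vertices $s$ such that some geodesic for $g$ begins with $s^{\pm1}$.

\smallskip
\emph{Step 1. For every $t\in V$ there is $x>z$ with $\In(x)=\{t\}$.}

Given $g\in A$ and $s\in V$, write a geodesic for $g$ as $s^jg'$ with $s\notin\In(g')$. One of $sg$ and $s^{-1}g$ exceeds $g$, so there is $k\neq-j$ with $s^kg>g$. The word $s^{k+j}g'$ is geodesic, and
\[
 s\in\In(s^kg)\subseteq\{s\}\cup(\In(g)\cap\lk(s)).
\]
Starting from $z$, apply this operation with $s$ running along a walk in the complement of $\Gamma$ that visits every vertex and ends at $t$. Any vertex other than $t$ is absent from $\In$ from the step after its last visit onward.

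\smallskip
\emph{Step 2. Let $H\leq F_a$ be nonabelian and contain a cyclically reduced word $\beta$ that involves both $a$ and $a'$. Then the set of points fixed by $H$ is bounded above. The same holds for $F_b$.}

Since $\Gamma$ is not a join, some vertex $t\notin\{a,a'\}$ is nonadjacent to at least one of $a$ and $a'$. Take $x$ as in Step 1. We construct $g_0=1,g_1,g_2,\dots$ in $H$ such that
\[
 x<g_1x<g_2x<\cdots,
\]
and the reduced word $g_i$ begins with $\beta$ for odd $i$ and with $\beta^{-1}$ for even $i>0$. The device of comparing two mutually inverse conjugates is borrowed from~\cite{hs:regular}. Choose $\gamma\in H$ that does not commute with $\beta$. Then $\gamma$ fixes neither end of the axis of $\beta$ in the Cayley tree of $F_a$. So the cancellation in the two products $\beta^n\gamma^{\pm1}\beta^{-n}g_i$ between $\beta^n$ and the reduced form of the rest is bounded as $|n|\to\infty$. Both products therefore begin with $\beta$ for large positive $n$, and with $\beta^{-1}$ for large negative $n$. One of the elements $\beta^n\gamma^{\pm1}\beta^{-n}g_ix$ exceeds $g_ix$, and this provides $g_{i+1}$.

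Let $i\geq1$. The word $g_i$ followed by a geodesic for $x$ is geodesic, since $\In(x)=\{t\}$. Moreover, $t$ cannot be shuffled across $g_i$, which involves both $a$ and $a'$. So every geodesic for $g_ix$ begins with the first letter $y_i$ of $g_i$. The letters $y_i$ and $y_{i+1}$ are distinct, as $\beta$ is cyclically reduced, and their vertices are not adjacent.

Consider the words $uv$, where $u$ is a geodesic for $(g_ix)^{-1}$ and $v$ is a geodesic for $g_{i+1}x$. The letters $y_i^{-1}y_{i+1}$ at the junction can be neither swapped nor canceled. Hence these words form a set that is closed under shuffles and consists of freely reduced words. By the normal form theorem, they are exactly the geodesics for the positive element $(g_ix)^{-1}g_{i+1}x$. One of them is accepted. Let $\kappa_i$ be a configuration reached after reading $u$ in an accepting computation.

Clearly $g_{i+1}x\in K(\kappa_i)$. If $v'$ is any word leading from $\kappa_i$ to acceptance, then $uv'$ is accepted, so $v'>g_ix$. Thus $g_ix\notin K(\kappa_i)$. It follows that the configurations $\kappa_i$ are distinct and that $z\notin K(\kappa_i)$. Suppose that $H$ fixes a point $\xi>x(0)$, and choose $z'$ with $z'(0)>\xi$. Then $g_{i+1}x<z'$, so $z'\in K(\kappa_i)$ for all $i$. This contradicts Lemma~\ref{l:cuts}.

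\smallskip
\emph{Step 3. There is an open interval $I$, invariant under $F_a$ and $F_b$, every point of which has abelian stabilizer in each of the two groups.}

By Step 2, the fixed sets of $F_a$ and $F_b$ are bounded above. Each group preserves the fixed set of the other, and so fixes its maximum if that set is nonempty. Hence either both sets are empty, and we put $I=\RR$, or they have the same maximum $\alpha$, and we put $I=(\alpha,\infty)$. Every $F_a$-orbit and every $F_b$-orbit in $I$ is unbounded above, since a finite supremum would be a fixed point.

Suppose that a nonabelian subgroup $H\leq F_a$ fixes a point of $I$. After conjugating in $F_a$, we may assume that $H$ contains a nontrivial cyclically reduced element of $[F_a,F_a]$, which necessarily involves both $a$ and $a'$. But $H$ fixes the whole $F_b$-orbit of its fixed point, contrary to Step 2. The argument for $F_b$ is symmetric.

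\smallskip
\emph{Step 4. No such interval exists.}

By H\"older's theorem, some $f\in F_b\setminus\{1\}$ has a fixed point in $I$. Let $f'$ be a conjugate of $f$ in $F_b$ that does not commute with $f$. The fixed sets $S$ and $S'$ of $f$ and $f'$ in $I$ are nonempty, closed in $I$ and $F_a$-invariant. By Step 3 they are disjoint.

Consider the components of $I\setminus(S\cup S')$ that have one endpoint in $S$ and the other in $S'$. There is at least one. Only finitely many lie in any compact subinterval of $I$, since otherwise they would accumulate at a point of $S\cap S'$. So they are ordered like an interval in $\ZZ$, on which $F_a$ acts by translations. The nonabelian group $[F_a,F_a]$ then preserves each component and fixes its endpoints, contrary to Step 3.
\end{proof}

The restriction to geodesics is essential to this proof. We do not know whether every right-angled Artin group has a positive cone represented by a one-counter language of arbitrary words.

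\begin{thebibliography}{99}

\bibitem{agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{ads:convex}
Y.~Antol\'in, W.~Dicks and Z.~\v{S}uni\'c, \emph{Left relatively convex subgroups}, in: Topological methods in group theory, London Math. Soc. Lecture Note Ser. 451, 2018; arXiv:1503.01736.

\bibitem{ars:regular}
Y.~Antol\'in, C.~Rivas and H.~L.~Su, \emph{Regular left-orders on groups}, J. Comb. Algebra \textbf{6} (2022), 265--314.

\bibitem{chiswell}
I.~M.~Chiswell, \emph{Ordering graph products of groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250037.

\bibitem{ch:conjugacy}
L.~Ciobanu and S.~Hermiller, \emph{Conjugacy growth series and languages in groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2803--2825.

\bibitem{cgw}
J.~Crisp, E.~Godelle and B.~Wiest, \emph{The conjugacy problem in subgroups of right-angled Artin groups}, J. Topol. \textbf{2} (2009), 442--460.

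\bibitem{dnr}
B.~Deroin, A.~Navas and C.~Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem{ds:trees}
W.~Dicks and Z.~\v{S}uni\'c, \emph{Orders on trees and free products of left-ordered groups}, Canad. Math. Bull. \textbf{63} (2020), 335--347; arXiv:1405.1676.

\bibitem{dk:lazard}
G.~Duchamp and D.~Krob, \emph{Lazard's factorizations of free partially commutative monoids}, in: Automata, languages and programming, Lecture Notes in Comput. Sci. 510, Springer, 1991, 242--253.

\bibitem{dt:orderings}
G.~Duchamp and J.-Y.~Thibon, \emph{Simple orderings for free partially commutative groups}, Internat. J. Algebra Comput. \textbf{2} (1992), 351--355.

\bibitem{green}
E.~R.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{hw:special}
F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

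\bibitem{hm:graph-products}
S.~Hermiller and J.~Meier, \emph{Algorithms and geometry for graph products of groups}, J. Algebra \textbf{171} (1995), 230--257.

\bibitem{hs:polyfree}
S.~Hermiller and Z.~\v{S}uni\'c, \emph{Poly-free constructions for right-angled Artin groups}, J. Group Theory \textbf{10} (2007), 117--138.

\bibitem{hs:regular}
S.~Hermiller and Z.~\v{S}uni\'c, \emph{No positive cone in a free product is regular}, Internat. J. Algebra Comput. \textbf{27} (2017), 1113--1120.

\bibitem{hu}
J.~E.~Hopcroft and J.~D.~Ullman, \emph{Introduction to automata theory, languages, and computation}, Addison-Wesley, 1979.

\bibitem{su:convexity}
H.~L.~Su, \emph{Formal language convexity in left-orderable groups}, Internat. J. Algebra Comput. \textbf{30} (2020); arXiv:1905.13001.

\bibitem{su:thesis}
H.~L.~Su, \emph{A toolbox for left-orders of low complexity}, Ph.D. thesis, Universidad Aut\'onoma de Madrid, 2025; arXiv:2512.07035.

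\bibitem{sunic:lex}
Z.~\v{S}uni\'c, \emph{Explicit left orders on free groups extending the lexicographic order on free monoids}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 507--511; arXiv:1304.0837.

\bibitem{sunic:oriented}
Z.~\v{S}uni\'c, \emph{Orders on free groups induced by oriented words}, arXiv:1309.6070.

\bibitem{wrathall}
C.~Wrathall, \emph{The word problem for free partially commutative groups}, J. Symbolic Comput. \textbf{6} (1988), 99--104.

\end{thebibliography}

\end{document}
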